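\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\begin{document}

\title{Counting the extremal points of a positive function\\ via a single restriction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimal ones and maximal zeros of a positive Boolean function are called its extremal points.
Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh proved that a positive threshold function with $k$
relevant variables has at least $k+1$ extremal points, and that equality characterizes the linear
read-once functions. They later extended this theorem to all positive functions. We give a short,
self-contained proof of the general statement. We fix one variable so that no other variable
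becomes irrelevant. This loses at least one extremal point, which gives the bound, and the case of
equality is settled by evaluating the function at one further point.
\end{abstract}

\section{Introduction}

A positive Boolean function can be described by listing its minimal true points or by listing its
maximal false points. Together the two lists make up its \emph{extremal points}. They arise in the
teaching of threshold functions: if a positive threshold function depends on all its $n$ variables,
then no other threshold function agrees with it on its extremal points \cite{ABS95}. Their number is
therefore an upper bound on the \emph{specification number}, the least number of points that single
the function out among threshold functions.

Anthony, Brightwell and Shawe-Taylor \cite{ABS95} showed that both numbers equal $n+1$ when the
function is, in addition, linear read-once. They conjectured that only linear read-once functions
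have specification number $n+1$. Lozin, Razgon, Zamaraev, Zamaraeva and Zolotykh \cite{LRZZZ17} found
a counterexample, but proved that the analogous statement for extremal points is true: a positive
threshold function with $k$ relevant variables has at least $k+1$ extremal points, with equality
precisely when it is linear read-once. In \cite{LRZZZ18} they removed the threshold assumption.

\paragraph*{Our contribution}

We give a simpler proof of the theorem on extremal points. It applies to all positive functions,
so it covers the versions of both \cite{LRZZZ17} and \cite{LRZZZ18}.

Both earlier proofs are inductions that fix a variable, and both meet two obstacles. The first is
that fixing a variable may make many others irrelevant, so that extra extremal points have to be
found to account for them. For this, \cite{LRZZZ17} builds a graph on the extremal points and
derives its acyclicity from the asummability of threshold functions, while \cite{LRZZZ18} uses
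Hall's theorem. We avoid the obstacle by fixing a variable for which no such loss occurs
(Lemma~\ref{lem:choice}).

The second obstacle is that a function which is not \emph{split}, that is, not of the form
$y\vee h$ or $y\wedge h$ for a variable $y$, may have split restrictions. Such functions receive a
separate structural analysis. In \cite{LRZZZ17} it uses asummability again, and in \cite{LRZZZ18} it
uses two auxiliary graphs on the variables, with an exceptional case for four variables. We replace
this analysis by exhibiting one point which, whether it is true or false, yields the required
extremal point (Lemma~\ref{lem:count}(b)). Our proof relies on no external result.

\paragraph*{Related work}

The closest work is \cite{LRZZZ17,LRZZZ18}, and we know of no other proof of the theorem. The notion
of a split function, the easy Lemma~\ref{lem:split}, and the lifting of extremal points from a
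restriction are taken from those papers. For a recent account of specification numbers, see
\cite{Ant26}.

Lemma~\ref{lem:choice} is the classical fact that a non-constant function has a \emph{strongly
essential} variable. It is due to Lupanov \cite{Lup62} for Boolean functions and to Salomaa
\cite{Sal63}, who also credits Solovjev, for arbitrary functions; see \cite[Fact~3.1]{SD15}. We include
its short proof without any claim of originality. What is new here is its application to extremal
points, together with the proof of Lemma~\ref{lem:count}(b).

The inequality alone also follows from Tarsi's lemma \cite{AL86}, which says that a minimally
unsatisfiable CNF has more clauses than variables: take one clause excluding the points above each
minimal one, and one excluding the points below each maximal zero. Fixing a variable without losing
any other is a familiar device in that setting too; see \cite{DDK98}.

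\paragraph*{Organization of the paper}

Section~\ref{sec:pre} fixes the terminology, Section~\ref{sec:ex} proves the theorem, and
Section~\ref{sec:con} mentions two further questions.

\section{Preliminaries}
\label{sec:pre}

Let $V$ be a finite set of variables. We identify a point of the cube $\{0,1\}^V$ with the set of
variables equal to $1$ in it, so that a Boolean function on $V$ is a map $f\colon 2^V\to\{0,1\}$.
A point $A\subseteq V$ is \emph{true} if $f(A)=1$ and \emph{false} otherwise. We abbreviate
$A\cup\{x\}$ to $A+x$ and $A\setminus\{x\}$ to $A-x$. For $x\in V$, the \emph{restrictions}
$f_{|x=0}$ and $f_{|x=1}$ are the functions on $V-x$ given by
\[
  f_{|x=0}(A)=f(A), \qquad f_{|x=1}(A)=f(A+x).
\]

\begin{definition}
A variable $y$ is \emph{relevant} for $f$ if $f(A)\ne f(A+y)$ for some point $A$. The set of relevant
variables of $f$ is denoted by $R(f)$.
\end{definition}

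Thus $R(f)$ is empty exactly when $f$ is constant. For $y\neq x$ the points $A$ and $A+y$ agree in
the coordinate $x$, and so
\begin{equation}\label{eq:rel}
  R(f)-x=R(f_{|x=0})\cup R(f_{|x=1}).
\end{equation}

\subsection{Positive functions and extremal points}

\begin{definition}
A function $f$ is \emph{positive} if $f(A)\le f(B)$ whenever $A\subseteq B$. Its inclusion-minimal
true points are its \emph{minimal ones}, and its inclusion-maximal false points are its \emph{maximal
zeros}. Points of either kind are \emph{extremal}, and $r(f)$ is their number.
\end{definition}

Restrictions of a positive function $f$ are positive, and so is its \emph{dual}
$f^d(A)=1-f(V\setminus A)$. Complementation turns the minimal ones and maximal zeros of $f$ into the
maximal zeros and minimal ones of $f^d$, so $r(f^d)=r(f)$. Duality also preserves relevant variables,
interchanges $\vee$ with $\wedge$, and interchanges the restrictions to $x=0$ and $x=1$.

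\subsection{Linear read-once functions and split functions}

\begin{definition}
A \emph{nested formula} is a literal, or a formula $\ell\vee t$ or $\ell\wedge t$ in which $t$ is a
nested formula and $\ell$ is a literal whose variable does not occur in $t$. The \emph{linear
read-once} functions are the constants and the functions given by nested formulas.
\end{definition}

\begin{definition}
A positive function $f$ on $V$ is \emph{split} if, for some $y\in V$ and some positive function $h$
on $V-y$,
\begin{equation}\label{eq:split}
  f=y\vee h \qquad\text{or}\qquad f=y\wedge h.
\end{equation}
Equivalently, there is $y\in V$ such that $\{y\}$ is true or $V-y$ is false.
\end{definition}

The dual of a split function is split. A non-constant positive function has $f(\emptyset)=0$ and
$f(V)=1$, so the outermost literal of a nested formula for it cannot be negated. For such functions
the definition of linear read-once therefore reads as follows.

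\begin{observation}\label{obs:lro}
A non-constant positive function is linear read-once if and only if it has the form
\eqref{eq:split} with $h$ linear read-once.
\end{observation}

\section{Extremal points of a positive function}
\label{sec:ex}

We now prove the theorem of Lozin et al.\ in its general form, which includes the case of positive
threshold functions.

\begin{theorem}[\cite{LRZZZ17,LRZZZ18}]\label{th:main}
Every positive Boolean function $f$ with $k\ge 0$ relevant variables satisfies $r(f)\ge k+1$.
Equality holds if and only if $f$ is linear read-once.
\end{theorem}

The proof is an induction on $k$. We choose a restriction in Section~\ref{sec:choice} and count the
extremal points that it loses in Section~\ref{sec:count}. The induction itself is carried out in
Section~\ref{sec:proof}.

\subsection{The choice of a restriction}
\label{sec:choice}

\begin{lemma}[\cite{Lup62,Sal63}]\label{lem:choice}
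For every non-constant Boolean function $f$ there are $x\in R(f)$ and $\alpha\in\{0,1\}$ such that
$R(f_{|x=\alpha})=R(f)-x$.
\end{lemma}

\begin{proof}
Choose $x\in R(f)$ and $\alpha$ so that $g=f_{|x=\alpha}$ has as many relevant variables as possible.
Suppose that some $y\in R(f)-x$ is irrelevant for $g$. By \eqref{eq:rel}, there is $\beta$ such that
$x$ is relevant for $h=f_{|y=\beta}$. The function $h_{|x=\alpha}=g_{|y=\beta}$ has the same relevant
variables as $g$. Hence $R(h)\supseteq R(g)+x$, contrary to the choice of $g$.
\end{proof}

\subsection{Extremal points of a restriction}
\label{sec:count}

\begin{lemma}\label{lem:split}
If a non-constant positive function $f$ has the form \eqref{eq:split}, then $|R(f)|=|R(h)|+1$ and
$r(f)=r(h)+1$.
\end{lemma}

\begin{proof}
By duality we may take $f=y\vee h$, where $h\not\equiv 1$. Then $R(f)=R(h)+y$. The functions $f$ and
$h$ have the same false points, and the minimal ones of $f$ are those of $h$ together with $\{y\}$.
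\end{proof}

\begin{lemma}\label{lem:count}
Let $f$ be a positive function, let $x\in R(f)$, and let $g=f_{|x=\alpha}$ with $\alpha\in\{0,1\}$.
Then
\begin{enumerate}
  \item[(a)] $r(f)\ge r(g)+1$;
  \item[(b)] $r(f)\ge r(g)+2$ if $g$ is split and $f$ is not.
\end{enumerate}
\end{lemma}

\begin{proof}
By duality we may take $\alpha=0$, so that $g$ is just $f$ on the subsets of $V-x$. Every minimal one
of $g$ is a minimal one of $f$. If $Z$ is a maximal zero of $g$, then a false point of $f$ containing
$Z$ can only be $Z$ or $Z+x$, so exactly one of these two is a maximal zero of $f$. This gives $r(g)$
distinct extremal points of $f$. Call the remaining extremal points of $f$ \emph{new}. Thus a minimal
one of $f$ is new if it contains $x$, and a maximal zero $W$ of $f$ is new if $W-x$ is not a maximal
zero of $g$.

(a) As $x$ is relevant, there is a true point $T$ such that $T-x$ is false. Take a minimal one
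$A\subseteq T$. It must contain $x$, so it is new.

(b) We need a new point other than $A$. Since $f$ is not split, $\{v\}$ is false and $V-v$ is true
for every $v\in V$. In particular $A\neq\{x\}$, so we can pick $z\in A-x$. The split function $g$ has
no true singleton either, so $V\setminus\{x,y\}$ is false for some $y\ne x$. Consider the point
\[
  W=V\setminus\{y,z\},
\]
where possibly $y=z$.
\begin{itemize}
  \item Suppose $W$ is true. The point $W-x\subseteq V\setminus\{x,y\}$ is false, so, as in (a),
  $W$ contains a new minimal one. It differs from $A$ because $z\notin W$.
  \item Suppose $W$ is false. Since $V-y$ and $V-z$ are true, $y\ne z$ and $W$ is a maximal zero of
  $f$. It is new, because $W-x$ is a proper subset of the false point $V\setminus\{x,y\}$ of $g$.
  \qedhere
\end{itemize}
\end{proof}

\subsection{Proof of the theorem}
\label{sec:proof}

If $k=0$, then $f$ is constant, hence linear read-once, and its only extremal point is $\emptyset$
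or $V$. Let $k\ge1$. By Lemma~\ref{lem:choice} there is a restriction $g=f_{|x=\alpha}$, with
$x\in R(f)$, that has $k-1$ relevant variables. Lemma~\ref{lem:count}(a) and the induction hypothesis
give
\begin{equation}\label{eq:chain}
  r(f)\ge r(g)+1\ge k+1.
\end{equation}

If $f$ is linear read-once, then by Observation~\ref{obs:lro} it has the form \eqref{eq:split} with
$h$ linear read-once. By Lemma~\ref{lem:split} and induction, $r(f)=r(h)+1=k+1$.

Conversely, let $r(f)=k+1$. If $k=1$, then $f=x$ is linear read-once, so let $k\ge2$. Both
inequalities in \eqref{eq:chain} are tight. Tightness of the second shows, by induction, that $g$ is
linear read-once; being non-constant, $g$ is split. Tightness of the first then shows, by
Lemma~\ref{lem:count}(b), that $f$ is split. Write $f$ in the form \eqref{eq:split}. By
Lemma~\ref{lem:split}, $h$ has $k-1$ relevant variables and $k$ extremal points. So $h$ is linear
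read-once by induction, and $f$ is linear read-once by Observation~\ref{obs:lro}. \qed

\section{Conclusion and open problems}
\label{sec:con}

We have derived both the bound $r(f)\ge k+1$ and its case of equality by comparing $f$ with one
restriction that keeps all the other relevant variables. It is natural to ask whether the same
comparison leads to a description of the positive functions with exactly $k+2$ extremal points.
An example is $f=xz\vee zy\vee yw$. Here $f_{|x=0}=y(z\vee w)$, and the only new points are the two
found in the proof of Lemma~\ref{lem:count}, namely $A=\{x,z\}$ and $W=\{x,w\}$.

Our argument does not bear on the problem, posed in \cite{LRZZZ17}, of describing all threshold
functions of $n$ variables with specification number $n+1$. Recent progress on it can be found in
\cite{Ant26}.

\end{document}
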